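# Electric Flux, Absence of Caustics, and the Nonlinear Fan in Tachyon Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbons, Hashimoto and Yi found that the light cone on a decaying D-brane collapses to a fan along the electric field. Their result concerns linear fluctuations of a homogeneous background in the limit of vanishing potential. We prove a nonlinear version, at finite potential and for all future time, for the Dirac–Born–Infeld tachyon action in any dimension. The initial data may be large and need no symmetry. If their flux lines, evolved as free strings, keep apart and the potential $V$ is small enough, the exact solution never forms a caustic. The future of every event then lies within a distance $O(V)$ of the light cone on a single string worldsheet. It follows that every homogeneous rolling tachyon with nonzero electric flux is nonlinearly stable against perturbations localized along the flux. We also show that the theorem does not extend to the boundary string field theory action.

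## 1. Causal Structure of a Decaying D-Brane

A widely used model for the decay of an unstable D$p$-brane in flat space is [1]

$$
\mathcal L=-V(T)\sqrt{-\det\left(\eta+F+\partial T\partial T+\partial Y^I\partial Y^I\right)} ,\tag{1.1}
$$

where $V$ is a runaway potential and the $Y^I$ are transverse scalars. Gibbons, Hashimoto and Yi [2] studied its small fluctuations around a rolling tachyon with uniform electric field $\vec E$. As $V\to0$, signals propagate only along $\pm\vec E$, at speed $|\vec E|$. The light cone becomes a fan, and for $\vec E=0$ it becomes the Carrollian half-line. Uniform magnetic fields were included in Ref. [3].

It is not clear from this analysis that an inhomogeneous brane ever reaches such a state. The limit $V\to0$ takes infinite time and removes the transverse pressure. Pressureless matter tends to focus, and without a gauge field the tachyon forms caustics in finite time [4].

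At $V=0$ the theory is a fluid of Nambu–Goto strings [5]. Kwon and Yi [6] tested the static states of this fluid to second order in perturbation theory, and particular inhomogeneous solutions with $V\neq0$ are known [7]. For Born–Infeld theory with $p=3$ and constant tension, Brenier [8] found a symmetric hyperbolic formulation, and the string limit has been justified on finite time intervals [8, 9]. The global stability theorems for that theory [10] rely on dispersion, which tachyon condensation switches off. To our knowledge, no earlier result controls an open set of inhomogeneous solutions of (1.1) in flat space for all time.

In this paper we show that electric flux provides such control. A disturbance splits into two waves which run off along the flux lines in opposite directions. Each flux line is displaced by a finite amount, whereas a dust particle keeps drifting. An explicit Jacobian, computed from the initial data, tells us whether the displaced lines cross. When they stay apart, the solution is global and the fan describes its exact causal structure, up to a thickness $O(V)$ that does not grow with time.

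The proof borrows three ideas. Our first-order system extends Brenier's to any $p$, with scalars and a potential; Duan [11] gave an analogous extension for extremal surfaces. Separation of counter-propagating waves is the mechanism behind the stability of Alfvén waves in incompressible magnetohydrodynamics [12]. The weight in our energy estimate is a version of Alinhac's ghost weight [13].

Section 2 recalls the string fluid. Section 3 puts the full equations in a form that is regular as $V\to0$. Section 4 states and proves the main theorem, and section 5 applies it to rolling tachyons. We conclude in section 6. The appendix treats the boundary string field theory (BSFT) action.

## 2. String Fluid

Following Refs. [2, 5], regard $T$ and $Y^I$ as extra components $A_T,A_I$ of the gauge field. The indices $M,K$ run over $i=1,\dots,p$, over $T$ and over $I$, with $\partial_T=\partial_I=0$. From here on $F=dA$ is the spatial two-form, so $F_{iT}=\partial_iT$. Boldface denotes the first $p$ components of a vector. In temporal gauge the Hamiltonian density and Gauss law are [5]

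$$
H=\sqrt{|\pi|^2+|\iota_\pi F|^2+V^2\det(1+F)},\qquad \partial_i\pi_i=0 .\tag{2.1}
$$

Define

$$
n=\pi/H,\qquad v_M=n_KF_{KM},\qquad z^\pm=v\pm n,
$$

$$
L_\pm=\partial_t+\mathbf z^\mp\!\cdot\nabla,\qquad D=\tfrac12(L_++L_-)=\partial_t+\mathbf v\cdot\nabla .
$$

At $V=0$ the equations of motion give $L_\pm z^\pm=0$ [5, 6]. We mark solutions of this limiting system with a circle.

Fix $\sigma>1$ and set

$$
m(s)=(1+s^2)^{-\sigma/2},\qquad \|f\|_r=\sup_x\ m(x^1)^{-1}\sum_{|\alpha|\le r}|\partial^\alpha f| ,
$$

where $\partial^\alpha$ is a spatial derivative. These norms require no decay in the directions $y=(x^2,\dots,x^p)$.

Take data $z_0^\pm$ which differ from constants $\bar z^\pm$ by functions of finite norm, with $c\le n_1\le1$ for some $c>0$. Parametrize the initial flux lines by $\partial_sX_0=\mathbf n_0(X_0)$, $X_0(0,y)=(0,y)$. Let each line move as a free string:

$$
X(t,s,y)=\frac{X_0(s+t,y)+X_0(s-t,y)}2+\frac12\int_{s-t}^{s+t}\mathbf v_0\big(X_0(s',y)\big)\,ds' ,\qquad J=\det\frac{\partial X}{\partial(s,y)} .\tag{2.2}
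$$

Since $c|s|\le|X_0^1|\le|s|$, the derivatives of $z_0^\pm$ are $O(m(s))$ along a flux line, and hence integrable. Gronwall's inequality then bounds the derivatives of $X_0$, and (2.2) bounds those of $X$ uniformly in $t$.

Suppose $J\ge c$ for all $t\ge0$. The inverse Jacobian matrix is then bounded, so $X(t,\cdot)$ is a diffeomorphism by Hadamard's theorem. Thus $s$ and $y$ are functions of $(t,x)$ with bounded derivatives. The solution is

$$
\mathring z^\pm\big(t,X(t,s,y)\big)=z_0^\pm\big(X_0(u_\pm,y)\big),\qquad u_\pm=s\pm t .\tag{2.3}
$$

Indeed, (2.2) gives $\partial_tX=\mathring{\mathbf v}$ and $\partial_sX=\mathring{\mathbf n}$, so $\mathring L_\pm=\partial_t\mp\partial_s$ in these coordinates. Writing $m_\pm=m(u_\pm)$, we have

$$
\mathring L_\pm y=\mathring L_\pm u_\pm=0,\qquad \mathring L_\mp u_\pm=\pm2,\qquad |\partial^\alpha(\mathring z^\pm-\bar z^\pm)|\le Cm_\pm .\tag{2.4}
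$$

Also, $|X^1-X_0^1|\le Ct$ gives

$$
C^{-1}(1+t)^{-\sigma}\le m_\pm/m(x^1)\le C(1+t)^\sigma .\tag{2.5}
$$

The energy density along a trajectory is proportional to $1/J$. The condition $J\ge c$ therefore says that the limiting fluid has no caustic.

## 3. Hamiltonian Dynamics at Finite Potential

We now keep $V$. Let $\theta_M=dx^M\wedge$ act on forms, and let $\iota_M$ be its adjoint, so that $\{\theta_M,\iota_K\}=\delta_{MK}$. Introduce the even form

$$
\chi=e^F/H .
$$

Putting $F$ in block-diagonal form shows that $|e^F|^2=\det(1+F)$. Hence $|v|^2+|n|^2+V^2|\chi|^2=1$. We shall show that Hamilton's equations are equivalent to

$$
\begin{aligned}
L_\pm z^\pm_M&=S^\pm_M\equiv V^2\langle\partial_i\chi,\Gamma^\pm_{iM}\chi\rangle+VV'Q^\pm_M ,\\
D\chi&=\tfrac12\textstyle\sum_\pm(\partial_iz^\pm_M)\,\Gamma^\pm_{iM}\chi ,\\
DT&=n_T ,
\end{aligned}\tag{3.1}
$$

where

$$
\Gamma^\pm_{iM}=\iota_M\theta_i\pm\theta_i\theta_M,\qquad
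Q^\pm_M=-2\langle\chi,\iota_M\iota_T\chi\rangle\pm\left(2\langle\iota_M\chi,\iota_T\chi\rangle-\delta_{MT}|\chi|^2\right).
$$

Multiplying the second line of (3.1) by $2V^2$ makes the system symmetric hyperbolic in $U=(z^+,z^-,\chi,T)$.

### 3.1 Equations of Motion

The form $\chi$ obeys

$$
d(H\chi)=0,\qquad \iota_M\chi=F_{MK}\theta_K\chi,\qquad \iota_T\chi=-dT\wedge\chi .\tag{3.2}
$$

Varying (2.1), with $\delta e^F=\theta_i\theta_Me^F\,\partial_i\delta A_M$, gives

$$
\dot A=n-\iota_vF,\qquad \dot\pi_M=\partial_i\Sigma_{iM}-HVV'|\chi|^2\delta_{MT},\tag{3.3}
$$

$$
\Sigma_{iM}=H\left(n_iv_M-v_in_M+V^2\langle\chi,\theta_i\theta_M\chi\rangle\right).
$$

It follows that $\dot H=\partial_i(\Sigma_{iM}\dot A_M)$. We have $v\cdot\dot A=0$ and $n\cdot\dot A=|n|^2+|v|^2$. Since $\iota_n\chi=v\wedge\chi$, we also have

$$
\langle\chi,\theta_i\dot A\wedge\chi\rangle=\langle(\iota_n-v\wedge)\iota_i\chi,\chi\rangle=-v_i|\chi|^2 .
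$$

Thus $\Sigma_{iM}\dot A_M=-Hv_i$. With $\pounds_v$ the Lie derivative, we obtain

$$
\dot H+\nabla\cdot(H\mathbf v)=0,\qquad (\partial_t+\pounds_v)F=dn,\qquad DT=n_T .\tag{3.4}
$$

The second of these gives $(\partial_t+\pounds_v)e^F=dn\wedge e^F$, where $\pounds_v=\mathbf v\cdot\nabla+\partial_iv_M\theta_i\iota_M$. Dividing by $H$ yields the second line of (3.1).

Next define

$$
S^n_M=H^{-1}\partial_i\!\left(HV^2\langle\chi,\theta_i\theta_M\chi\rangle\right)-VV'|\chi|^2\delta_{MT},\qquad
S^v_M=\tfrac12\partial_M(V^2|\chi|^2)+S^n_KF_{KM}.
$$

The first two identities in (3.2) turn these into

$$
\begin{aligned}
S^n_M&=V^2\langle\partial_i\chi,\theta_i\theta_M\chi\rangle+2VV'\langle\chi,dT\wedge\theta_M\chi\rangle-VV'|\chi|^2\delta_{MT},\\
S^v_M&=V^2\langle\partial_i\chi,\iota_M\theta_i\chi\rangle+2VV'\langle\chi,\iota_M(dT\wedge\chi)\rangle .
\end{aligned}\tag{3.5}
$$

The third identity then gives $S^v\pm S^n=S^\pm$. By (3.4), the equation for $\pi=Hn$ reads

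$$
H\,(Dn-\mathbf n\cdot\nabla v-S^n)=v\,\partial_i\pi_i .\tag{3.6}
$$

So $Dn=\mathbf n\cdot\nabla v+S^n$, which is the same as $(\partial_t+\pounds_v)n=S^n$ for $n$ viewed as a vector field.

Finally, put

$$
q=v-\iota_nF,\qquad \mathcal N=\tfrac12\left(|v|^2+|n|^2+V^2|\chi|^2-1\right).
$$

Use $(\partial_t+\pounds_v)v=Dv+\frac12d|v|^2$ for the one-form $v$, and $\iota_ndn=\mathbf n\cdot\nabla n-\frac12d|n|^2$. This gives

$$
(\partial_t+\pounds_v)q=(Dv-\mathbf n\cdot\nabla n-S^v)+d\mathcal N .\tag{3.7}
$$

For a solution of (3.3), $q=\mathcal N=0$, so $Dv=\mathbf n\cdot\nabla n+S^v$. The sum and difference of the $v$ and $n$ equations form the first line of (3.1).

### 3.2 Recovering the Gauge Field

Conversely, take a smooth solution of (3.1) whose data come from a pair $(A,\pi)$ obeying the Gauss law. Define $H$ and $F$ by the linear equations (3.4), and $A$ by the first equation of (3.3). Then $F=dA$ and $A_T=T$. The forms $e^F/H$ and $\chi$ solve the same transport equation, so they agree. Thus (3.2) and (3.5) hold.

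Set $\pi=Hn$. It obeys the second equation of (3.3) with the extra term $-v_M\partial_i\pi_i$. Since $\Sigma_{ij}$ is antisymmetric, $g=\partial_i\pi_i$ satisfies $\dot g+\nabla\cdot(g\mathbf v)=0$. Hence $g=0$.

It remains to show that $q=\mathcal N=0$. Let $\mathsf C=\iota_v-n\wedge$, so that $\mathsf C^\dagger\chi=q\wedge\chi$. Equations (3.1) and (3.5) give

$$
\begin{aligned}
D\mathcal N&=\mathbf n\cdot\nabla(n\cdot q)+V^2\langle\partial_i(\mathsf C^\dagger\chi),\theta_i\chi\rangle+2VV'\langle\mathsf C^\dagger\chi,dT\wedge\chi\rangle\\
&=B_{iM}\partial_iq_M+O(|q|),
\end{aligned}
$$

where $B_{MK}=n_Mn_K+V^2\langle\theta_M\chi,\theta_K\chi\rangle$. This matrix is positive definite, because the scalar part of $\chi$ is $1/H>0$. Equation (3.7) reads $Dq=d\mathcal N+O(|q|)$.

After multiplying the latter equation by $B$, we have a linear homogeneous symmetric hyperbolic system for $(q,\mathcal N)$ with zero data. Therefore $q=\mathcal N=0$. So $H$ is given by (2.1), and Hamilton's equations hold.

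### 3.3 Evolution for Finite Time

We use two standard facts about symmetric hyperbolic systems [14], localized by finite speed of propagation.

- Smooth data, bounded with all derivatives, have a unique solution of the same kind. It continues as long as $U$ and $\nabla U$ stay bounded.
- Let $\bar U(t)$ be a homogeneous solution. Finiteness of all the norms $\|U-\bar U\|_r$ persists while $U$ exists. For any fixed $t_*$ and $r\ge2$, data with small $\|U-\bar U\|_{r+p}$ have a solution up to $t_*$, and $\|U-\bar U\|_r$ stays proportionally small.

The weight in the second statement causes no difficulty, since $m$ varies by a bounded factor over each finite domain of dependence.

## 4. Global Evolution and the Nonlinear Fan

We assume that $V$ is smooth and positive, and that for $T\ge T_1$

$$
V'\le-\beta V,\qquad |V^{(j)}|\le C_jV^{3/4}\quad(j\ge0),\tag{4.1}
$$

with $\beta>0$. This covers $e^{-T}$, $1/\cosh T$ and $e^{-T^2}$. Put $k=p+4$ and $N=2k-2$.

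We consider smooth data obeying the Gauss law, for which $(F,\pi,T)$ differs from a constant value by functions with all norms $\|\cdot\|_r$ finite. Bars denote the constant values.

**Theorem.** *For any $\Lambda,c>0$ there are $\nu_0,C>0$ with the following property. Suppose that*

*(a) initially $T\ge T_1$, $n_1\ge c$, and each of $H$, $|\chi|$ and $\|U-\bar U\|_{N+1}$ is at most $\Lambda$;*

*(b) the string fluid (2.2), (2.3) with the same initial $z^\pm$ has $J\ge c$ and $\mathring n_T\ge c$ for all $t\ge0$;*

*(c) the initial potential is small: $\nu\equiv\sup_xV(T)\le\nu_0$.*

*Then the solution of (1.1) has the following properties.*

1. ***No caustics.*** *It is smooth for all $t\ge0$. The fields $H,F,\pi$ and their first spatial derivatives are uniformly bounded, and $V\le\nu e^{-\beta ct/2}$.*

2. ***String fluid limit.*** *For all $t\ge0$ and $|\alpha|\le k$, $|\partial^\alpha(z^\pm-\mathring z^\pm)|\le C\nu$.*

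3. ***Fan.*** *Let another smooth solution with bounded derivatives agree with it at a time $t_0\ge0$ outside the set $|s-s_0|\le R$, $|y-y_0|\le R$. For as long as that solution exists, the two have the same $(F,\pi,T)$ outside*

$$
|s-s_0|\le R+(t-t_0)+C\nu,\qquad |y-y_0|\le R+C\nu .\tag{4.2}
$$

4. ***Free waves at late time.*** *There are profiles $f^\pm$ such that, uniformly in $x$,*

$$
z^\pm(t,x)=f^\pm(x-\bar{\mathbf z}^\mp t)+O\big((1+t)^{1-\sigma}\big).
$$

Hypothesis (b) is an explicit condition on the data. It says that the flux lines keep apart and that the tachyon keeps rolling. The constant $\Lambda$ is arbitrary, so the inhomogeneity need not be small. The second solution in part 3 need not be close to the first.

### 4.1 Transport along the Flux Lines

Write $\epsilon=\nu^{1/2}$, $\gamma=\beta c/4$ and $\zeta^\pm=z^\pm-\mathring z^\pm$. Then $\zeta^\pm=0$ initially, and

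$$
L_\pm\zeta^\pm=-\boldsymbol\zeta^\mp\!\cdot\nabla\mathring z^\pm+S^\pm .\tag{4.3}
$$

Let

$$
Z_\pm=|\boldsymbol\zeta^\pm|+\sum_{1\le|\alpha|\le k}|\partial^\alpha\zeta^\pm| .
$$

We work on a time interval on which

$$
Z_\pm\le\epsilon\,m_\pm,\qquad|\zeta^\pm|\le\epsilon ,\tag{4.4}
$$

and show that $\epsilon$ can be replaced by $C\epsilon^2$ in these bounds. Constants $C$ are independent of $\epsilon$ and of the interval.

For small $\epsilon$ we have $DT=n_T\ge c/2$. By (4.1),

$$
DV\le0,\qquad V^{1/2}\le\epsilon e^{-\gamma t},\qquad \left|(V^2)^{(j)}\right|\le CV^{3/2}.\tag{4.5}
$$

The main tool is the bounded function

$$
h=\int_{u_-}^{u_+}m(s)\,ds .
$$

From (2.4) and (4.4), $L_+u_+=O(\epsilon m_-)$ and $L_+u_-=-2+O(\epsilon)$, and similarly for $L_-$. Hence

$$
L_\pm h\ge m_\mp,\qquad Dh\ge\tfrac12(m_++m_-).\tag{4.6}
$$

So $m_\mp$ has a bounded integral along each curve of $L_\pm$, and $m_++m_-$ has a bounded integral along each curve of $D$.

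We also know that $|\partial^\alpha z^\pm|\le Cm_\pm$ for $1\le|\alpha|\le k$. Differentiate the last two lines of (3.1) and apply Gronwall's inequality along $D$. Doing the same with $DH=-H\nabla\cdot\mathbf v$, we find

$$
H+\sum_{|\alpha|\le k-1}\left(|\partial^\alpha\chi|+|\partial^\alpha\nabla T|\right)\le C .\tag{4.7}
$$

These estimates do not close by themselves, because $S^\pm$ contains a derivative of $\chi$. We recover that derivative from an energy estimate whose growth is slower than the decay of $V$.

### 4.2 Energy of the Higher Derivatives

With sums over $1\le|\alpha|\le N$, define

$$
w_\pm=\sum|\partial^\alpha\zeta^\pm|^2,\qquad w_0=\sum\left(2V^2|\partial^\alpha\chi|^2+\epsilon^2|\partial^\alpha T|^2\right),\qquad w=w_++w_-+w_0 .
$$

Differentiating (4.3) and (3.1) gives

$$
\begin{aligned}
L_\pm\partial^\alpha\zeta^\pm_M&=V^2\langle\partial_i\partial^\alpha\chi,\Gamma^\pm_{iM}\chi\rangle+R^\pm_M,\\
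D\partial^\alpha\chi&=\tfrac12\textstyle\sum_\pm(\partial_i\partial^\alpha\zeta^\pm_M)\Gamma^\pm_{iM}\chi+R^\chi,\\
D\partial^\alpha T&=R^T .
\end{aligned}
$$

Each product in a remainder carries at most $N+1=2k-1$ derivatives. So at most one factor has order $k$ or more, and the others are controlled by (2.4), (4.4) and (4.7). No factor of $\zeta$, $\chi$ or $T$ has order above $N$. The terms are as follows.

- In $R^\pm$, the commutator $[\partial^\alpha,\mathbf z^\mp\cdot\nabla]\zeta^\pm$ is at most $Cm_\mp w_\pm^{1/2}+C\epsilon w^{1/2}$.
- In $R^\pm$, the term $\partial^\alpha(\boldsymbol\zeta^\mp\cdot\nabla\mathring z^\pm)$ is at most $Cm_\pm(w_\mp^{1/2}+\epsilon)$.
- In $R^\pm$, each remaining term of $\partial^\alpha S^\pm$ contains a derivative of $\chi$ or $T$. It is at most $CV^{3/2}(V^{-1}+\epsilon^{-1})w^{1/2}\le CV^{1/2}w^{1/2}$.
- In $VR^\chi$ and $\epsilon R^T$, the terms containing $\mathring z$ are at most $C(m_++m_-)(w_0^{1/2}+\epsilon)$. Those containing $\zeta$ are at most $C\epsilon w^{1/2}$.

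In $L_+w_++L_-w_-+Dw_0$, the terms with $N+1$ derivatives on one field combine into $\partial_ij_i$, where

$$
j_i=2V^2\sum_{\alpha,\pm}\partial^\alpha\zeta^\pm_M\,\langle\partial^\alpha\chi,\Gamma^\pm_{iM}\chi\rangle,\qquad |j|\le CVw .
$$

The error in doing so is at most $CV^{1/2}w$. The term with $DV^2$ is nonpositive.

For any $\delta>0$ we have $Cm_\pm(w_+w_-)^{1/2}\le\delta w_\pm+C_\delta m_\pm w_\mp$. Using this, and $|\nabla\mathbf z^\pm|\le Cm_\pm$, we obtain

$$
\begin{aligned}
\partial_tw+\nabla\cdot\left(\mathbf z^-w_++\mathbf z^+w_-+\mathbf vw_0-j\right)\le{}&C(\delta+\epsilon)w+C_\delta\epsilon^2(m_++m_-)^2\\
&+C_\delta\left[m_-w_++m_+w_-+(m_++m_-)w_0\right].
\end{aligned}\tag{4.8}
$$

For large data the last line is not small. However, it has exactly the form that (4.6) can absorb. For a point $x_0$ set

$$
\mathcal E=\int e^{-\lambda h}\rho\,w\;d^px,\qquad \rho=e^{-\delta\sqrt{1+|x-x_0|^2}},\qquad\lambda=2C_\delta .
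$$

Multiply (4.8) by $e^{-\lambda h}\rho$ and integrate. By (4.6), the transport derivatives of $e^{-\lambda h}$ cancel the last line. Derivatives of $\rho$ cost $C\delta\mathcal E$, and $j\cdot\nabla e^{-\lambda h}$ costs $C\lambda\epsilon^2\mathcal E$. With (2.5),

$$
\dot{\mathcal E}\le C(\delta+\epsilon+\lambda\epsilon^2)\,\mathcal E+C'_\delta\,\epsilon^2(1+t)^{2\sigma}m(x_0^1)^2 .
$$

Choose first $\delta$, and then the upper bound on $\epsilon$, so that the coefficient of $\mathcal E$ is at most $\gamma/4$. Hypothesis (a) gives $\mathcal E(0)\le C\epsilon^2m(x_0^1)^2$. Therefore, uniformly in $x_0$,

$$
\mathcal E(t)\le C\epsilon^2m(x_0^1)^2e^{\gamma t/2}.\tag{4.9}
$$

### 4.3 Absence of Caustics

The same count of derivatives gives $|\partial^\alpha S^\pm|\le CV^{1/2}w^{1/2}$ for $1\le|\alpha|\le N-1$. This bound also holds for the undifferentiated components $\mathbf S^\pm$, since each term of $Q_i^\pm$ contains $\iota_T\chi=-dT\wedge\chi$.

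Apply Sobolev's inequality on the unit ball around $x_0$, noting that $N-1-k>p/2$. With (4.5), (4.9) and (2.5),

$$
|\mathbf S^\pm|+\sum_{1\le|\alpha|\le k}|\partial^\alpha S^\pm|\le C\epsilon^2e^{-3\gamma t/4}m(x^1)\le C\epsilon^2e^{-\gamma t/2}m_\pm .\tag{4.10}
$$

Equation (4.3) and its derivatives now give

$$
L_\pm Z_\pm\le Cm_\mp Z_\pm+Cm_\pm Z_\mp+C\epsilon^2e^{-\gamma t/2}m_\pm .
$$

Put $r_\pm=e^{-\mu h}Z_\pm/m_\pm$ with $\mu>0$. Let $\hat r$ be the supremum of $r_+$ and $r_-$ over space and the time interval. Since $|L_\pm m_\pm|\le C\epsilon m_+m_-$, equation (4.6) gives

$$
L_\pm r_\pm\le-\mu m_\mp r_\pm+C_0m_\mp\hat r+C\epsilon^2e^{-\gamma t/2},
$$

with $C_0$ independent of $\mu$. Integrating from $r_\pm=0$ yields $\hat r\le C_0\hat r/\mu+C\epsilon^2$. Taking $\mu=2C_0$, we conclude that

$$
Z_\pm\le C\epsilon^2m_\pm .\tag{4.11}
$$

Finally, $|S^\pm|\le CV^{3/2}$ for all components. Integrating (4.3) along $L_\pm$ therefore gives $|\zeta^\pm|\le C\epsilon^2$.

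For small $\epsilon$ these bounds strictly improve (4.4). By continuity and section 3.3, they hold as long as the solution exists. They bound $U$ and $\nabla U$ on every finite time interval, so the solution is global. Since $\epsilon^2=\nu$, $e^F=H\chi$, and $1/H$ is the scalar part of $\chi$, parts 1 and 2 follow.

For part 4, equations (2.4), (4.5) and (4.11) give

$$
\left|(\partial_t+\bar{\mathbf z}^\mp\!\cdot\nabla)z^\pm\right|\le Cm_+m_-+Ce^{-3\gamma t}.
$$

As $u_+-u_-=2t$, we have $m_+m_-\le m(t)$. Integration along straight lines gives the profiles $f^\pm$ and the stated rate.

### 4.4 Unidirectional Propagation of Signals

Let $W$ be the difference of the two solutions in part 3. It obeys a homogeneous linear system whose principal part is that of (3.1), evaluated on the first solution. Its other coefficients are bounded on finite time intervals. Its energy density is

$$
\tilde w=|W_{z^+}|^2+|W_{z^-}|^2+2V^2|W_\chi|^2+|W_T|^2 .
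$$

As in section 4.2, the energy flux consists of transport terms and a current bounded by $CV\tilde w$.

Let $\ell$ be one of the functions $-u_+$, $u_-$ or $\omega\cdot y$, where $\omega$ is a unit vector. By (2.4), $\mathring L_\pm\ell\le0$, so (4.11) gives $L_\pm\ell\le C\nu m_\mp$. Define

$$
\phi=\ell-\ell_0-C_1\nu\left(h+1-e^{-\gamma t}\right).
$$

Using (4.5) and (4.6),

$$
L_\pm\phi+CV|\nabla\phi|\le(C-C_1)\nu m_\mp-C_1\gamma\nu e^{-\gamma t}+C\nu(1+C_1\nu)e^{-2\gamma t}.
$$

The right side is negative if $C_1$ is chosen large and then $\nu_0\le1/C_1$.

Take a smooth, bounded, nondecreasing function $G$ which is positive exactly on $(0,\infty)$. In the time derivative of $\int G(\phi)\rho\,\tilde w\,d^px$, the terms containing $G'$ are then nonpositive. The other terms are bounded by a multiple of the integral itself.

If $W=0$ on $\{\ell>\ell_0\}$ at time $t_0$, the integral vanishes at $t_0$ and hence at all later times. So $W=0$ on $\{\ell>\ell_0+C\nu\}$. Applying this to every choice of $\ell$ gives (4.2), and completes the proof. ∎

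The surfaces of constant $y$ are the string worldsheets of section 2, and $|s-s_0|\le t-t_0$ is the light cone on one of them. Thus (4.2) is a fan bent along a moving string, with thickness $O(\nu)$ for all time.

## 5. Rolling Tachyons with Electric Flux

### 5.1 Stability of the Homogeneous Solutions

Consider any homogeneous solution with $T\to\infty$, constant electric and magnetic fields, and $\boldsymbol\pi\ne0$. It may start near the top of the potential. Choose $x^1$ along $\boldsymbol\pi$ and write $E=\bar n_1>0$. In a purely electric background, $E$ is the electric field.

**Corollary.** *Every perturbation of the data $(F,\pi,T)$ that obeys the Gauss law, has all norms finite, and is small enough in $\|\cdot\|_{N+1+p}$ evolves into a global solution without caustics. By taking it small enough, $z^\pm$ can be kept uniformly as close as desired to the homogeneous solution. The influence of an event $(t_0,x_0)$ stays within a bounded distance of the fan*

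$$
x=x_0+(t-t_0)(\bar{\mathbf v}+a\,\bar{\mathbf n}),\qquad-1\le a\le1 .\tag{5.1}
$$

To see this, note that $H$, $\chi$, $v$ and all components of $n$ except $n_T$ are constant on the background. The sum $n_T^2+V^2|\chi|^2$ is therefore a positive constant, and $n_T$ tends to a positive limit. Also $J=E$.

At any sufficiently late time $t_*$, the background thus satisfies (a) and (b) strictly, with $\Lambda$ and $c$ independent of $t_*$. Fix $t_*$ so late that (c) also holds strictly. Because $m$ is integrable, a small change of the data in $\|\cdot\|_{N+1}$ changes $J$ and $\mathring n_T$ by a uniformly small amount.

By section 3.3, a small enough perturbation at $t=0$ reaches $t_*$ with (a)–(c) intact, and the theorem applies. Closeness to the background follows from part 2, since $\nu$ can be made arbitrarily small by increasing $t_*$. Finally, (2.2) gives $X=(0,y)+\bar{\mathbf n}s+\bar{\mathbf v}(t-t_*)+O(1)$, which turns (4.2) into (5.1). Propagation before $t_*$ adds only a bounded distance.

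For $\bar{\mathbf v}=0$, (5.1) is the fan of Ref. [2]. Part 4 of the theorem shows that the left- and right-moving waves found there are the late-time form of the nonlinear solution.

### 5.2 Large Inhomogeneities

Take initial data with $F=0$ and constant $T$. Let $\pi_1>0$ be constant and let $\pi_T(x)$ be any smooth profile, bounded below by a positive number and approaching a constant in the sense of section 2. Set the other momenta to zero.

Then $v_0=0$ and the flux lines are straight. By (2.2) and (2.3), $J$ and $\mathring n_T$ are averages of two initial values of $n_1$ and of $n_T$ respectively. Condition (b) holds whatever the amplitude, gradient or shape of the profile. Once $T$ is large enough, these data and all nearby data are free of caustics forever.

Condition (b) is a real restriction when $T$ itself varies. Let $\pi_1$ and $\pi_T$ be positive constants, with $F_{iT}=\partial_iT$ the only nonzero field strength. Then $v_i=-n_T\partial_iT$, and (2.2) gives, at fixed $s$,

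$$
\lim_{t\to\infty}J=\bar n_1\det\left(\delta_{ab}-\frac{\pi_T}{2\pi_1}\,\partial_a\partial_b\!\int(T-\bar T)\,dx^1\right),\qquad a,b=2,\dots,p .\tag{5.2}
$$

The inhomogeneity acts on the flux lines as a lens of strength $\pi_T/\pi_1$. As the flux is removed, arbitrarily weak lenses make the lines cross, in agreement with the caustics of pure tachyon matter [4].

### 5.3 Crossing Flux Lines

The condition on $J$ cannot simply be dropped. Shift given data by $T\to T+\tau$, and let $\mathring z$ be the string fluid for their limit as $\tau\to\infty$. Suppose that $\inf J$ first vanishes at a finite time $t_c$. We claim that the solutions cannot exist up to $t_c$ with $z^\pm$ and $\chi$ bounded in $C^1$ independently of $\tau$.

If they did, $|DT|\le1$ would give $S^\pm\to0$ uniformly. The equation

$$
\mathring L_\pm\zeta^\pm=-\boldsymbol\zeta^\mp\!\cdot\nabla z^\pm+S^\pm
$$

would then give $\zeta^\pm\to0$ uniformly on every shorter time interval. So $\mathring z$ would inherit the Lipschitz bound up to $t_c$. But $\partial_t\ln J=\nabla\cdot\mathring{\mathbf v}$, so $J$ would stay away from zero, a contradiction.

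## 6. Conclusion and Discussions

We have shown that the fan of Ref. [2] governs the full nonlinear dynamics of (1.1), for an open set of data that includes large inhomogeneities. These solutions are global and remain within $O(V)$ of a fluid of free strings. A disturbance of any size affects only a thin neighbourhood of the flux lines on which it started. In particular, any nonzero electric flux makes the homogeneous rolling tachyon stable against small perturbations localized along the flux.

The energy density of these solutions stays bounded for all time. Classical evolution from such data therefore never squeezes the flux into thin strings. This supports the view of Refs. [2, 5] that another mechanism is needed to confine it.

The result has limits. It concerns the classical effective action, and the perturbation must decay along the flux. When flux lines cross we have shown only that uniform bounds fail, and not that a singularity forms at fixed $V>0$. Finally, the theorem is specific to (1.1), whereas the linear limit of Ref. [2] holds for a wider class of actions. The appendix shows that some restriction of this kind is necessary.

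## Appendix A. The BSFT Action

Ref. [2] considers, with $F$ now the spacetime field strength,

$$
\mathcal L=-V\sqrt{-\det(\eta+F)}\;\mathcal F(\xi),\qquad \xi=\left((\eta+F)^{-1}\right)^{\mu\nu}\partial_\mu T\partial_\nu T .
$$

Take $p\ge3$, a homogeneous rolling background with $F_{01}=E$, and a fluctuation $A_3=a(t,x^2)$. It decouples at linear order by the reflection $x^3\to-x^3$. With $a'=\partial_2a$,

$$
-\det(\eta+F)=\Delta\equiv(1-E^2)(1+a'^2)-\dot a^2,\qquad \xi=-\dot T^2(1+a'^2)/\Delta .
$$

The conserved background energy density is $H=V(\mathcal F-2\xi\mathcal F')/\sqrt{1-E^2}>0$. Expanding to second order gives

$$
\mathcal L^{(2)}=\tfrac12H\dot a^2-\tfrac12V\sqrt{1-E^2}\,\mathcal F\,a'^2 .
$$

For BSFT, $\xi\to-1$ from above and $\mathcal F\simeq-1/[2(1+\xi)]$ [2, 15]. So $\mathcal F<0$ at every sufficiently late time, and the equation for $a$ is elliptic. On any late time interval, modes of wavenumber $\kappa$ can grow by a factor exponential in $|\kappa|$. The linearized initial value problem is therefore ill-posed, and the estimates of section 4 have no analogue. The term responsible vanishes in the strict limit $V\to0$ taken in Refs. [2, 15], which is why it does not affect their results.
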